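\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\Sp}{\mathbb{S}^{n+1}_+}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\odiv}{\overline{\mathrm{div}}\,}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ff}[1]{^{\underline{#1}}}

\allowdisplaybreaks
\begin{document}
\title[Obata theorem outside the admissible cone]{Obata theorem for $\sigma_k$-flat metrics with constant boundary $\mathcal B_k$-curvature outside the admissible cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen-Wei proved that an admissible conformal metric on the upper hemisphere with vanishing $\sigma_k$-curvature and positive constant $\mathcal B_k$-curvature is flat. We remove admissibility for $k=2$, and for every $k$ we replace it by a weaker condition on the boundary alone. For every $k\ge3$ we construct non-flat solutions in dimensions $k\le N\le\frac{50}{49}k$. For $N=k$ they show that our condition is sharp.
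\end{abstract}
\maketitle

\section{Introduction}

Since the work of Viaclovsky \cite{V}, the $\sigma_k$-curvature equation has mostly been studied in the positive cone, where it is elliptic. For a positive right-hand side on the sphere, every solution lies in this cone. The zero set of $\sigma_k$, however, consists of $k$ branches which meet one another, so for the equation $\sigma_k=0$ the cone condition is a real hypothesis. This paper asks whether the Obata theorem on the hemisphere needs it.

We begin with notation. Let $N=n+1\ge3$ and $2\le k\le N$. Let $(\Sp,g_0)$ be the closed round hemisphere $\{z:=x_{n+2}\ge0\}$, with boundary $\Sn$. For $g=u^2g_0=w^{-2}g_0$, the Schouten tensor, viewed as an endomorphism, and the mean curvature are
\begin{equation}\label{eq:A}
A_g=w\nabla_0^2w+\frac12\big(w^2-|\nabla_0w|^2\big)I,\qquad H_g=-\frac{\partial w}{\partial\nu_{g_0}},
\end{equation}
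where $\nu$ is the outward unit normal. Write $\sigma_j$ for the $j$th elementary symmetric function and $\overline{\Gamma_j^+}=\{\sigma_1,\dots,\sigma_j\ge0\}$. We call $g$ \emph{admissible} if $A_g\in\overline{\Gamma_k^+}$ everywhere.

The boundary curvature associated with $\sigma_k$ is due to S. Chen \cite{SChen}. On an umbilic boundary it is
\begin{equation}\label{eq:Bk}
\mathcal B_k^g=\sum_{j=0}^{k-1}\frac{(n-j)!}{(n+1-k)!\,(2k-2j-1)!!}\,H_g^{2k-2j-1}\sigma_j(A_g^\top),
\end{equation}
where $A_g^\top$ is the tangential part of $A_g$. We take \eqref{eq:Bk} as the definition for all $k\le N$, and study
\begin{equation}\label{eq:main}
\begin{cases}
\sigma_k(A_g)=0&\text{in }\Sp,\\
\mathcal B_k^g=c_0&\text{on }\Sn.
\end{cases}
\end{equation}
The only second derivatives in $A_g^\top$ are tangential. Hence both equations make sense almost everywhere for $u\in C^{1,1}(\Sp)$, which is the regularity of the solutions of the Dirichlet problem in \cite{CW}.

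For $k=1$, the solutions of \eqref{eq:main} were classified by Escobar \cite{E}. For $k\ge2$ and $c_0>0$, Case-Wang \cite{CW} proved that admissible solutions with $\sup H_g\le(k+1)\inf H_g$ are flat; see also \cite{CW2}. The pinching was removed by Chen-Wei \cite[Theorem 1]{ChenWei}, who showed that every smooth admissible solution with $c_0>0$ is flat. Wu \cite{Wu} obtained this independently for $k=2$ and $N\ge4$. For Liouville theorems with $\sigma_k>0$, see Wei \cite{Wei} and Chu-Li-Li \cite{CLL}. All these results for $k\geq2$ assume a cone condition on the whole manifold. Note that when $\sigma_k(A_g)=0$, the condition $A_g\in\overline{\Gamma_{k-1}^+}$ is the same as admissibility.

The polynomial $t\mapsto\sigma_{k-1}(A_g^\top-tI)$ is a multiple of the $(N-k)$th derivative of $\det(A_g^\top-tI)$, so its $k-1$ roots are real. At a boundary point, define
\[
\ind_k(g)=\text{the number of its negative roots, counted with multiplicity}.
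\]
Equivalently, $\ind_k(g)$ is the number of sign changes in $1,\sigma_1(A_g^\top),\dots,\sigma_{k-1}(A_g^\top)$. A smooth admissible metric has $\ind_k(g)=0$.

\begin{thm}\label{thm:main}
Let $2\le k\le N$, and let $g$ be a $C^{1,1}$ conformal metric on $\Sp$ which solves \eqref{eq:main} with $c_0>0$. If $\ind_k(g)\le1$ almost everywhere on $\Sn$, then $(\Sp,g)$ is isometric to a Euclidean ball.
\end{thm}

No sign condition is imposed in the interior, and for $k=2$ the hypothesis on the index is empty.

\begin{cor}\label{cor:main}
Let $g$ be a $C^{1,1}$ solution of \eqref{eq:main}. Then $(\Sp,g)$ is isometric to a Euclidean ball in each of the following cases.
\begin{enumerate}[(i)]
\item $k=2$, $N\ge4$, and $c_0$ is any real number.
\item $k=2$, $N=3$, and $c_0>0$.
\item $k\ge3$, $c_0>0$, $g$ is $C^2$, and $A_g\in\overline{\Gamma_{k-2}^+}$ at the points of $\Sn$.
\end{enumerate}
\end{cor}

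For $k=3$, case (iii) asks only that the scalar curvature of $g$ be nonnegative along the boundary. One might hope that no hypothesis is needed for any $k$. This is false.

\begin{thm}\label{thm:example}
Let $k\ge3$ and $k\le N\le\frac{50}{49}k$. For every $c_0>0$, problem \eqref{eq:main} has a real-analytic solution $g$ which is not flat. If $N=k$, then $g$ can be chosen with $\ind_k(g)\le2$ on $\Sn$.
\end{thm}

Thus, among $k\geq 2$, admissibility can be dropped in all dimensions exactly when $k=2$. For no $k\ge3$ does Theorem \ref{thm:main} remain true in all dimensions with $\ind_k(g)\le2$. For $k\ge3$ and $N>\frac{50}{49}k$, in particular for $N\geq 2k$, we do not know whether the hypothesis on the index can be removed.

The proof of Theorem \ref{thm:main} does not use the sign of $\sigma_{k+1}(A_g)$ in the interior, on which the Obata-Escobar argument of \cite{CW,ChenWei} depends. Instead, a Pohozaev type identity gives
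\[
\int_{\Sn}\Big[\psi\big(Q(0)-1\big)+u\Big(\frac2n\sigma_1(\bar A)-k\int_0^{H_g^2}Q(t)\ud t\Big)\Big]\ud\sigma_g=0.
\]
Here $\psi>0$, $\bar A$ is the Schouten tensor of the boundary, and $Q$ is a normalization of the polynomial above. After scaling, the boundary equation makes the integrand nonnegative.

For $k=2$ this is the boundary defect identity of Wu \cite[Section 3]{Wu}, so that case with $c_0>0$ only requires adding a maximum principle to his computation. The main new steps in the rigidity proof are the identity and the pointwise inequality for general $k$, and the exclusion of $c_0\le0$ in Corollary \ref{cor:main}(i). We take the auxiliary functions $f=uz$ and $\psi_f$ from Chen-Wei \cite{ChenWei}, who refer to Gover-Nurowski \cite{GN}.

The metrics in Theorem \ref{thm:example} are envelopes of flat metrics. Their Schouten tensors have rank less than $k$, and the boundary equation becomes an ODE, which we solve by shooting.

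\section{Preliminaries}

We write $A$, $H$, $\nu$ for $A_g$, $H_g$, $\nu_g$. Derivatives refer to $g$ unless stated otherwise, and bars refer to the induced metric $\bar g$ on $\Sn$. Let $T_j$ be the $j$th Newton transformation. We recall that $T_j$ of a Codazzi tensor is divergence-free, and that $A$ is Codazzi because $g$ is conformally flat; see \cite{V}. On $\Sn$ put
\[
\bar A=A^\top+\frac{H^2}{2}I,\qquad \psi=\frac{1+|\onabla u|^2}{u},
\]
\[
Q(t)=\binom{n}{k-1}^{-1}\sigma_{k-1}(2\bar A-tI)=\prod_{i=1}^{k-1}(r_i-t),\qquad r_1\le\dots\le r_{k-1}.
\]
The mean of the $r_i$ is $\frac2n\sigma_1(\bar A)$, and $\ind_k(g)$ is the number of $r_i$ smaller than $H^2$.

Expand $\sigma_{k-1}\big(A^\top+\frac{H^2-t^2}2I\big)$ and use $\int_0^H\big(\frac{H^2-t^2}{2}\big)^l\ud t=\frac{l!}{(2l+1)!!}H^{2l+1}$. This turns \eqref{eq:Bk} into
\begin{equation}\label{eq:BQ}
\mathcal B_k^g=2^{1-k}\binom n{k-1}\int_0^HQ(t^2)\ud t.
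\end{equation}
For the unit Euclidean ball, $H=1$, $Q(t)=(1-t)^{k-1}$, and $\mathcal B_k$ equals
\[
b_{n,k}:=\frac{n!}{(n+1-k)!\,(2k-1)!!}.
\]
Any $c_0>0$ can be changed to $b_{n,k}$ by scaling $g$.

\begin{lem}\label{lem:max}
Let $g=\varphi^{-2}|\mathrm dx|^2$ be a $C^{1,1}$ metric on the closed unit ball $\mathbb B\subset\R^N$ with $\sigma_k(A_g)=0$ almost everywhere. Then $\varphi$ attains its maximum and its minimum on $\partial\mathbb B$. Moreover, $H_g>0$ at some point.
\end{lem}

\begin{proof}
Here $A_g=\varphi D^2\varphi-\frac12|D\varphi|^2I$ and $H_g=\varphi-\partial_r\varphi$. Suppose $\min_{\mathbb B}\varphi<\min_{\partial\mathbb B}\varphi$. For small $\varepsilon>0$ and all $|p|\le\varepsilon$, the function $\varphi-\varepsilon|x|^2-p\cdot x$ attains its minimum in the interior. The Lipschitz map $D\varphi-2\varepsilon x$ sends the set of these minimum points onto $\{|p|\le\varepsilon\}$, so this set has positive measure.

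Almost everywhere on this set, $D^2\varphi\ge2\varepsilon I$ and $|D\varphi|\le3\varepsilon$. For small $\varepsilon$ this makes $A_g$ positive definite, contradicting $\sigma_k(A_g)=0$. In the same way, $\max_{\mathbb B}\varphi>\max_{\partial\mathbb B}\varphi$ would make $A_g$ negative definite on a set of positive measure. Finally, at a minimum point on $\partial\mathbb B$ we have $\partial_r\varphi\le0$, so $H_g>0$.
\end{proof}

The next lemma is where the index is used.

\begin{lem}\label{lem:poly}
Let $Q(t)=\prod_{i=1}^{k-1}(r_i-t)$ with $r_1\le\dots\le r_{k-1}$, and let $H>0$. Assume that at most one $r_i$ is smaller than $H^2$, and that
\[
\int_0^HQ(t^2)\ud t=\int_0^1(1-t^2)^{k-1}\ud t.
\]
Then
\[
Q(0)\ge1,\qquad \frac1{k-1}\sum_ir_i\ge1,\qquad k\int_0^{H^2}Q(t)\ud t\le1.
\]
\end{lem}

\begin{proof}
On $[0,H^2]$ we have $(r_1-t)Q(t)\ge0$. The integral is positive, so $r_1>0$, and there is $h\le\min\{H,\sqrt{r_1}\}$ with $\int_0^hQ(t^2)\ud t=\int_0^HQ(t^2)\ud t$. Then
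\begin{equation}\label{eq:tail}
\int_h^HtQ(t^2)\ud t=\int_h^H(t-\sqrt{r_1})Q(t^2)\ud t\le0.
\end{equation}

On $[0,h^2)$ let $q=Q^{1/(k-1)}$. The inequality between geometric and harmonic means gives
\[
q'=-\frac{q}{k-1}\sum_i\frac1{r_i-t}\le-1.
\]
So $q(t)-(1-t)$ is nonincreasing. Hence there is $t_0\in[0,h]$ such that
\[
\Theta(t):=Q(t^2)\mathbf 1_{[0,h]}(t)-(1-t^2)_+^{k-1}
\]
is nonnegative for $0\le t<t_0$ and nonpositive for $t>t_0$. Also $\int_0^\infty\Theta=0$.

If $Q(0)<1$, then $\Theta\le0$ everywhere and $\Theta<0$ near $0$, which is impossible. Thus $\prod r_i=Q(0)\ge1$, and the second claim follows from the arithmetic-geometric mean inequality. Finally, $\int_0^\infty t\Theta=\int_0^\infty(t-t_0)\Theta\le0$. Together with \eqref{eq:tail}, this gives
\[
k\int_0^{H^2}Q(t)\ud t=2k\int_0^HtQ(t^2)\ud t\le2k\int_0^1t(1-t^2)^{k-1}\ud t=1.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:identity}
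Every $C^{1,1}$ metric $g=u^2g_0$ on $\Sp$ satisfies
\begin{equation}\label{eq:identity}
\begin{aligned}
&\int_{\Sn}\Big[\psi\big(Q(0)-1\big)+u\Big(\frac2n\sigma_1(\bar A)-k\int_0^{H^2}Q(t)\ud t\Big)\Big]\ud\sigma_g\\
&\qquad=2^kk\binom n{k-1}^{-1}\int_{\Sp}\big(z-u\langle\nabla u,\nabla z\rangle\big)\sigma_k(A)\ud v_g.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Assume first that $g$ is smooth, and let $f=uz$. The metrics $u^{-2}g$ and $f^{-2}g$ have constant curvature $1$ and $-1$. The transformation law of the Schouten tensor therefore gives, for $\phi\in\{u,f\}$,
\begin{equation}\label{eq:hess}
\nabla^2\phi+\phi A=\psi_\phi I,\qquad\text{where}\quad\psi_u=\frac{|\nabla u|^2+1}{2u},\quad\psi_f=\frac{|\nabla f|^2-1}{2f}.
\end{equation}
Differentiating $2\phi\psi_\phi=|\nabla\phi|^2\pm1$, we get
\begin{equation}\label{eq:dpsi}
\nabla\psi_\phi=-A\nabla\phi.
\end{equation}
Since $u^2|\nabla z|^2=1-z^2$, we have $f\psi_u-u\psi_f=z-u\langle\nabla u,\nabla z\rangle$. In particular $\psi_f$ is smooth up to $\Sn$, where
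\[
\nabla f=-\nu,\qquad\partial_\nu u=Hu,\qquad\psi_f=-H,\qquad\psi_u=\tfrac12(\psi+H^2u).
\]

The second fundamental form of $\Sn$ is $H\bar g$. So the tangential parts of \eqref{eq:dpsi} for $f$ and of \eqref{eq:hess} for $u$ read
\begin{equation}\label{eq:bdry}
(A\nu)^\top=-\onabla H,\qquad\onabla^2u+u\bar A=\tfrac12\psi I.
\end{equation}
The first identity gives
\[
\onabla_\gamma\bar A_{\alpha\beta}=\nabla_\gamma A_{\alpha\beta}+H(H_\alpha\bar g_{\beta\gamma}+H_\beta\bar g_{\alpha\gamma}+H_\gamma\bar g_{\alpha\beta}),
\]
so $\bar A$ is Codazzi, also when $n=2$.

Let $Y=T_{k-1}(A)(\psi_f\nabla u-\psi_u\nabla f)$. The tensor $T_{k-1}(A)$ is divergence-free and commutes with $A$. Hence \eqref{eq:hess} and \eqref{eq:dpsi} give
\begin{equation}\label{eq:divY}
\mathrm{div}\,Y=k(f\psi_u-u\psi_f)\sigma_k(A).
\end{equation}
On $\Sn$ we have $T_{k-1}(A)\nu=\sigma_{k-1}(A^\top)\nu-T_{k-2}(A^\top)(A\nu)^\top$, and therefore
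\[
\langle Y,\nu\rangle=\tfrac12(\psi-H^2u)\sigma_{k-1}(A^\top)-H\,T_{k-2}(A^\top)(\onabla H,\onabla u).
\]

To remove the last term, put $s(t)=\sigma_{k-1}(\bar A-tI)$ and
\[
Z=\int_0^{H^2/2}T_{k-2}(\bar A-tI)\onabla u\ud t.
\]
For constant $t$, the tensor $T_{k-2}(\bar A-tI)$ is divergence-free and has trace $-s'(t)$. By \eqref{eq:bdry},
\[
\odiv Z=H\,T_{k-2}(A^\top)(\onabla H,\onabla u)-\int_0^{H^2/2}\Big[\Big(\frac\psi2-tu\Big)s'(t)+(k-1)u\,s(t)\Big]\ud t.
\]
We integrate by parts in $t$ and use $s(H^2/2)=\sigma_{k-1}(A^\top)$ to obtain
\begin{align*}
\langle Y,\nu\rangle+\odiv Z&=\frac\psi2s(0)-ku\int_0^{H^2/2}s(t)\ud t\\
&=2^{-k}\binom n{k-1}\Big[\psi Q(0)-ku\int_0^{H^2}Q(t)\ud t\Big].
\end{align*}
The trace of the second identity in \eqref{eq:bdry} gives $\int_{\Sn}\big(\frac2nu\sigma_1(\bar A)-\psi\big)\ud\sigma_g=0$. Now \eqref{eq:identity} follows from \eqref{eq:divY} and the divergence theorem.

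If $u$ is only $C^{1,1}$, fix $p>N$. Approximate $\Delta_{g_0}u$ in $L^p(\Sp)$ and $u|_{\Sn}$ in $W^{2,p}(\Sn)$ by smooth functions, and solve the corresponding Dirichlet problems. By the $L^p$ estimates, the solutions converge to $u$ in $W^{2,p}(\Sp)$, hence in $C^1(\Sp)$, and their traces converge in $W^{2,p}(\Sn)$. Both sides of \eqref{eq:identity} pass to the limit.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $c_0=b_{n,k}$. The function $H$ is continuous, and \eqref{eq:Bk} gives $c_0\le C|H|$ almost everywhere. Thus $H$ never vanishes. By Lemma \ref{lem:max} and stereographic projection, $H>0$ on $\Sn$.

By \eqref{eq:BQ} and the hypothesis on the index, Lemma \ref{lem:poly} applies at almost every boundary point. It gives
\[
Q(0)\ge1,\qquad\frac2n\sigma_1(\bar A)\ge1\ge k\int_0^{H^2}Q(t)\ud t.
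\]
The right side of \eqref{eq:identity} is zero, so $\sigma_1(\bar A)=\frac n2$ almost everywhere. By \eqref{eq:A}, this means
\[
w\overline\Delta_0w+\frac n2\big(w^2-|\onabla_0w|^2\big)=\frac n2\qquad\text{on }\Sn.
\]
Hence $\bar g$ is smooth and has scalar curvature $n(n-1)$. By Obata's theorem \cite{O}, or directly if $n=2$, it is the pullback of the round metric by a M\"obius transformation of $\Sn$.

This transformation extends to the ball. So $g$ is isometric to a metric $\varphi^{-2}|\mathrm dx|^2$ on $\mathbb B$ with $\varphi=1$ on $\partial\mathbb B$. Lemma \ref{lem:max} gives $\varphi\equiv1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Case (ii) holds because $\ind_2(g)\le1$ always.

In case (iii), the coefficients of $t\mapsto\sigma_k(A+tI)$ at a boundary point are positive multiples of $1,\sigma_1(A),\dots,\sigma_{k-1}(A),0$. They change sign at most once. By Descartes' rule, $\sigma_k(A-tI)$ has at most one negative root. The eigenvalues of $A^\top$ interlace those of $A$, and interlacing is preserved by differentiation (V. Markov's lemma). Differentiating the two characteristic polynomials $N-k$ times, we see that the roots of $\sigma_{k-1}(A^\top-tI)$ interlace those of $\sigma_k(A-tI)$. Hence $\ind_k(g)\le1$, and Theorem \ref{thm:main} applies.

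In case (i) it suffices to show that $c_0>0$. We modify the energy computation of Case-Wang \cite[Section 3]{CW2}, choosing a weight for which the scalar curvature drops out. Write $g=e^{2v}|\mathrm dx|^2$ on $\mathbb B$. In the rest of this proof, derivatives and measures are those of the Euclidean ball and the unit sphere. For smooth $v$,
\begin{align*}
2e^{4v}\sigma_2(A_g)={}&(\Delta v)^2-|D^2v|^2+(n-2)|Dv|^2\Delta v\\
&+2D^2v(Dv,Dv)+\frac{n(n-3)}4|Dv|^4.
\end{align*}
Let $\gamma=\frac23(n-3)$ and $V=e^{\gamma v}\big(\Delta v\,Dv-D^2v\,Dv+\frac n3|Dv|^2Dv\big)$. Then
\[
2e^{(\gamma+4)v}\sigma_2(A_g)=\mathrm{div}\,V+\frac{n(n-3)}{36}e^{\gamma v}|Dv|^4.
\]
On $\partial\mathbb B$, with $h=\partial_rv$, we have
\begin{align*}
e^{-\gamma v}\,V\cdot x&=h\overline\Delta v+nh^2-\onabla v\cdot\onabla h+|\onabla v|^2+\frac n3h\big(h^2+|\onabla v|^2\big),\\
2e^{3v}\mathcal B_2^g&=(1+h)\Big(n-2\overline\Delta v-(n-2)|\onabla v|^2-\frac n3(1+h)^2\Big).
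\end{align*}
It follows that
\[
2e^{(\gamma+3)v}\mathcal B_2^g+V\cdot x+\odiv\big(e^{\gamma v}(h+2)\onabla v\big)=\frac13e^{\gamma v}\big((n-3)|\onabla v|^2+2n\big).
\]
After integration,
\begin{align*}
&2\int_{\mathbb B}e^{(\gamma+4)v}\sigma_2(A_g)+2\int_{\partial\mathbb B}e^{(\gamma+3)v}\mathcal B_2^g\\
&\qquad=\frac{n(n-3)}{36}\int_{\mathbb B}e^{\gamma v}|Dv|^4+\frac13\int_{\partial\mathbb B}e^{\gamma v}\big((n-3)|\onabla v|^2+2n\big).
\end{align*}
This identity extends to $v\in C^{1,1}$ as in Proposition \ref{prop:identity}. Its right side is positive for $n\ge3$, so $c_0>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}

Put $\kappa=k-\frac12$ and $j=N-k$, so that $N\ge50j$. If $j=0$, let $d=1$. If $j\ge1$, choose $d\in\{k-3,k-2\}$ with $d-j$ odd. In both cases $d+1\le k-1\le n$. With $x\ff{i}=x(x-1)\cdots(x-i+1)$, define
\[
P(\xi)=\sum_{i=0}^d\binom di\frac{\kappa\ff i}{n\ff i}(\xi-1)^i,\qquad
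G(\xi)=-\sum_{i=0}^d\binom di\frac{\kappa\ff{i+1}}{n\ff{i+1}}(\xi-1)^i,
\]
and $K=P+(1-\xi)G$. Suppose that $2H^{-2}A^\top$ has the eigenvalue $\lambda-1$ once, the eigenvalue $\xi-1$ with multiplicity $d$, and all other eigenvalues zero. Then \eqref{eq:Bk} becomes
\begin{equation}\label{eq:Blow}
\mathcal B_k^g=b_{n,k}H^{2\kappa}\big[P(\xi)+(1-\lambda)G(\xi)\big].
\end{equation}
For a flat metric, $\xi=1$ and $G(1)<0$. We look for a solution with $G(\xi)>0$ everywhere. Comparing coefficients of the powers of $\xi-1$ gives
\begin{equation}\label{eq:PG}
\xi P'-\kappa P=(n-d)G,\qquad K'=-(d+1)G.
\end{equation}

\begin{lem}\label{lem:signs}
There are $0<m_0<m<1$ such that
\begin{enumerate}[(a)]
\item $G>0$ on $[-1,m)$, $G(m)=0$, and $P<0$ on $[-1,m_0]$;
\item $K>0$ and $\kappa K+(d+1)\xi G>0$ on $[-1,m]$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $G(1)<0$, part (a) follows once $P$ and $-G$ are shown to be negative on $[-1,0]$. For $j=0$ they are positive multiples of $\xi-\frac1{2k-1}$ and $\xi-\frac1{2k-3}$.

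Let $j\ge1$. By Vandermonde's identity, each of $P$ and $-G$ is a positive multiple of
\[
\sum_{l=0}^dt_l\,\xi^{d-l},\qquad t_l=\binom dl(d+\delta)\ff{d-l}\big(j-\tfrac12\big)\ff l,
\]
for some $\delta\in\{\frac12,\frac32,\frac52\}$. Let $-1\le\xi\le0$. Since $d-j$ is odd, the terms with $l\ge j$ are nonpositive, and the last one is negative. As $d\geq 2j$, it suffices to show that $|t_{l+j}|\ge|t_l|$ for $0\le l<j$. Now
\[
\frac{|t_{l+j}|}{|t_l|}=\prod_{i=l+1}^{l+j}\frac{(d-i+1)\,|j+\frac12-i|}{i(i+\delta)}.
\]
Here $i\le2j-1$, so $i(i+\delta)\le\frac{25}6j^2$ and $d-i+1\ge N-3j-1\ge46j$. The $r$th smallest of the numbers $|j+\frac12-i|$ is at least $r/4$, so their product is at least $j!/4^j\ge(j/4e)^j$. The quotient is therefore at least $\big(\frac{138}{50e}\big)^j>1$. This proves (a).

By \eqref{eq:PG}, $P'+(1-\xi)G'=-d\,G$. Hence
\[
\kappa P(m)=mP'(m)=-m(1-m)G'(m)\ge0.
\]
The pair $(P,G)$ is a nonzero solution of a homogeneous linear system which is regular on $(0,1)$, so $P(m)\ne0$. Thus $K(m)=P(m)>0$. Since $K$ decreases on $[-1,m]$, it is positive there.

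The last inequality is now clear for $\xi\ge0$. For $\xi\le0$ let $S=P+G$. Then
\[
\kappa K+(d+1)\xi G=\kappa S-(\kappa-d-1)\xi G\ge\kappa S.
\]
If $j=0$, then $S=\frac{3-2\kappa\xi}{4n(n-1)}>0$. If $j\ge1$, then \eqref{eq:PG} gives $\kappa S+(1-\xi)S'=(\kappa-n)G\le0$ on $[-1,m]$. So $(1-\xi)^{-\kappa}S$ is nonincreasing there, and $S(m)>0$ implies $S>0$.
\end{proof}

We will use the following standard fact about singular points of Briot-Bouquet type.

\begin{lem}\label{lem:BB}
Let $\Phi,\Psi$ be real-analytic near $(0,y_0,\omega_0)$, with $\Phi=0$ and $\Phi_y<0$ at this point. For small $t>0$, the system
\[
ty'=\Phi(t,y,\omega),\qquad\omega'=\Psi(t,y,\omega)
\]
has exactly one solution tending to $(y_0,\omega_0)$ as $t\to0$. It extends analytically across $t=0$ and depends continuously on $(y_0,\omega_0)$.
\end{lem}

\begin{proof}
With $\ell=-\Phi_y(0,y_0,\omega_0)$, the problem is equivalent to
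\[
y(t)=\int_0^1r^{\ell-1}(\Phi+\ell y)(rt)\ud r,\qquad\omega(t)=\omega_0+t\int_0^1\Psi(rt)\ud r.
\]
Take $C$ large and then $\varepsilon$ small. The right sides define a contraction near $(y_0,\omega_0)$ in the norm $\sup|y|+C\sup|\omega|$. This holds both for continuous functions on $[0,\varepsilon]$ and for bounded holomorphic functions on $\{|t|<\varepsilon\}$.
\end{proof}

For unknown functions $\chi(\rho)$ and $\omega(\rho)>0$, set
\begin{equation}\label{eq:defs}
\begin{gathered}
H=\frac{\omega}{\cosh\chi+\rho\sinh\chi},\qquad\eta=H^{-2\kappa},\\
\xi=\cosh2\chi+\frac{\sinh2\chi}\rho,\qquad\lambda=1-\frac{\eta-P(\xi)}{G(\xi)}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:ode}
The system
\begin{equation}\label{eq:ode}
2(1-\rho^2)\chi_\rho=\lambda-1,\qquad\omega_\rho=H\sinh\chi
\end{equation}
has a real-analytic solution on $[-1,1]$ with $\chi$ odd, $\omega$ even and positive, $-1<\xi<m$, and $\xi\le\lambda\le1$.
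\end{prop}

\begin{proof}
\emph{Step 1: solutions near $\rho=0$.} Put $t=\rho^2$ and $\chi=\rho y$. Then \eqref{eq:ode} takes the form in Lemma \ref{lem:BB}, with $\Phi=\frac{\lambda-1}{4(1-t)}-\frac y2$. At $t=0$ we have $\xi=1+2y$, $\eta=\omega^{-2\kappa}$ and $\Phi=\frac{K(\xi)-\eta}{4G(\xi)}$. Where this vanishes, $\Phi_y=-\frac{d+1}2$ by \eqref{eq:PG}. So for each $\alpha\in[-1,m)$ there is an analytic solution near $\rho=0$, depending continuously on $\alpha$, with
\[
\xi(0)=\lambda(0)=\alpha,\qquad\eta(0)=K(\alpha).
\]

Now write $\rho=\tanh s$ and $\theta=s+2\chi$, and let a prime on $\theta,\eta,\xi,\lambda,\Lambda$ denote $\mathrm d/\mathrm ds$. Put
\[
\tau=\tanh\frac{s+\theta}2,\qquad\beta=\frac{\cosh\frac{s-\theta}2}{\sinh s\,\cosh\frac{s+\theta}2},\qquad\Lambda=K(\xi)-\eta=(\lambda-\xi)G(\xi).
\]
Then $\xi=\sinh\theta/\sinh s$, and \eqref{eq:ode} becomes
\begin{equation}\label{eq:odes}
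\theta'=\lambda,\qquad\eta'=-\kappa(1-\lambda)\tau\eta.
\end{equation}
Using $\cosh s-\cosh\theta=(1-\xi)\tau\sinh s$ and \eqref{eq:PG}, we find
\begin{gather}
\xi'=(\lambda-\xi)\frac{\cosh\theta}{\sinh s}-\xi(1-\xi)\tau=(\lambda-\xi)\beta-(1-\lambda)\xi\tau,\label{eq:xi}\\
\Lambda'+\big[(d+1)\beta+\kappa(1-\lambda)\tau\big]\Lambda=(1-\lambda)\tau\big[\kappa K+(d+1)\xi G\big].\label{eq:Lambda}
\end{gather}

For $\alpha\in(-1,m)$, let $[0,s_\alpha)$ be the maximal interval on which the solution exists with $-1<\xi<m$ and $\lambda<1$. On $(0,s_\alpha)$ we have $\tau>0$. By Lemma \ref{lem:signs}(b), the coefficient of $\Lambda$ and the right side of \eqref{eq:Lambda} are both positive. Since $\Lambda(0)=0$, it follows that $\Lambda>0$. Thus
\begin{equation}\label{eq:order}
-1<\xi<\lambda<1\qquad\text{on }(0,s_\alpha).
\end{equation}
Define two subsets of $(-1,m)$ by
\[
\mathcal O=\{\alpha:s_\alpha<\infty\},\qquad\mathcal U=\{\alpha:e^{\theta(s)-s}<m_0\text{ for some }s<s_\alpha\}.
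\]

\emph{Step 2: $\mathcal O$ and $\mathcal U$ are open and disjoint.} Let $s_\alpha<\infty$. By \eqref{eq:odes} and \eqref{eq:order}, $\theta$ and $\log\eta$ have finite limits at $s_\alpha$. Since $s+\theta$ increases, $\xi(s_\alpha)>-1$. By \eqref{eq:Lambda}, $\Lambda(s_\alpha)>0$, and $G(\xi)\ge\Lambda/2$ gives $\xi(s_\alpha)<m$. So the solution continues past $s_\alpha$, and necessarily $\lambda(s_\alpha)=1$.

At $s_\alpha$ we then have $P(\xi)=\eta>0$, so $\xi>m_0$, and $P'(\xi)>0$ by \eqref{eq:PG}. Differentiating $(1-\lambda)G=\eta-P$ there gives
\[
G(\xi)\lambda'=P'(\xi)(1-\xi)\beta>0.
\]
Thus $\lambda$ crosses $1$ transversally, and $\mathcal O$ is open.

On $(0,s_\alpha]$ the function $\theta-s$ decreases from $0$, so $\xi\le e^{\theta-s}$. Hence $\xi(s_\alpha)>m_0$ shows that $\alpha\notin\mathcal U$. The set $\mathcal U$ is open by continuous dependence.

\emph{Step 3: $\mathcal U$ is nonempty.} For $\alpha=-1$ the solution is $\theta=-s$, $\eta=K(-1)$, with $\xi=\lambda=-1$. Fix $s_*$ with $e^{-2s_*}<m_0$. For $\alpha>-1$ close to $-1$, the solution exists on $[0,s_*]$ with $\lambda<1$ and $e^{\theta(s_*)-s_*}<m_0$. By Step 2, $s_\alpha>s_*$. So $\alpha\in\mathcal U$.

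\emph{Step 4: $\mathcal O$ is nonempty.} Let $\alpha=m-\varepsilon$ with $\varepsilon>0$ small, and suppose $s_\alpha=\infty$. Below, $c$ and $C$ denote positive constants independent of $\varepsilon$. By \eqref{eq:xi}, \eqref{eq:order} and $\tau\le s$,
\begin{equation}\label{eq:xilow}
\xi'\ge\frac{\lambda-\xi}{\sinh s}-s\ge-s.
\end{equation}
So on $[0,\sqrt m\,]$ we have $\xi\ge\alpha-s^2/2>0$ and $G(\xi)\le C(\varepsilon+s^2)$.

On this interval $\eta\ge c$ and $\tau\ge c(s-\theta)$. Also $s-\theta\ge cs$, because $\sinh\theta\le m\sinh s$. Since $1-\lambda=(s-\theta)'$, \eqref{eq:odes} gives
\[
\eta(0)-\eta(s)\ge c(s-\theta)^2\ge cs^2.
\]
Moreover $K(\xi)\ge K(m)\ge\eta(0)-C\varepsilon^2$, because $K'(m)=0$. Hence $\Lambda\ge cs^2-C\varepsilon^2$, and $\lambda-\xi=\Lambda/G(\xi)\ge c$ on $[\sqrt\varepsilon,\sqrt m\,]$. Now \eqref{eq:xilow} gives $\xi(\sqrt m)\ge c\log(1/\varepsilon)-C$, which exceeds $m$ for small $\varepsilon$. This contradiction shows that $\alpha\in\mathcal O$.

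\emph{Step 5: the solution.} Since $(-1,m)$ is connected, some $\alpha$ lies in neither set. For this $\alpha$ we have $s_\alpha=\infty$, and $2\chi=\theta-s$ decreases to a finite limit. So $\int_0^\infty(1-\lambda)\ud s<\infty$, and $\xi$, $\eta$, $\omega$ have positive limits as $s\to\infty$.

Also $\beta=O(e^{-2s})$, so the coefficient of $\Lambda$ in \eqref{eq:Lambda} is integrable at infinity. Thus $\Lambda$ stays away from $0$ for large $s$, and so does $G(\xi)\ge\Lambda/2$. Hence $\lim\xi<m$. It follows that $\lambda$ has a limit, which must be $1$.

Finally put $t=1-\rho$, so that $t\chi_t=-\frac{\lambda-1}{2(2-t)}$. At $\rho=1$ we have $\xi=e^{2\chi}$ and $\eta=(e^\chi/\omega)^{2\kappa}$. At the limit point $\eta=P(\xi)$, so \eqref{eq:PG} gives
\[
\frac{\partial\lambda}{\partial\chi}=\frac{2(\xi P'-\kappa P)}{G}=2(n-d)>0.
\]
By Lemma \ref{lem:BB}, the solution extends analytically across $\rho=1$. We extend it to $[-1,0]$ by parity.
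\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $\chi$, $\omega$ from Proposition \ref{prop:ode}, and $H$ from \eqref{eq:defs}. For $\zeta\in\R^{d+1}$ with $\rho=|\zeta|\le1$, put
\[
a=H\cosh\chi,\qquad b=H\sinh\chi\,\frac\zeta\rho,\qquad E=\rho\cosh\chi+\sinh\chi.
\]
The functions $a$, $b$, $H$ and $E/\rho=(1+\xi)/(2\cosh\chi)>0$ are analytic in $\zeta$. We have $b=D\omega$, $a=\omega-\zeta\cdot b$ and $a^2=|b|^2+H^2$. Differentiating these relations gives
\begin{equation}\label{eq:env}
\mathrm da=-\zeta\cdot\mathrm db,\qquad\mathrm dH=-\frac E\rho\,\zeta\cdot\mathrm db.
\end{equation}

Consider the map
\[
(\zeta,z)\longmapsto(y,z),\qquad y=\Big(1+\frac{zE}\rho\Big)\zeta.
\]
The nonnegative root of $(\rho+zE)^2+z^2=1$ is $z_*=\frac{(1-\rho^2)\cosh\chi}{1+E^2}$. By \eqref{eq:ode},
\[
1+z_*E_\rho=\frac{\cosh\chi\,(\cosh\chi+\rho\sinh\chi)}{1+E^2}\cdot\frac{3+\lambda}2>0.
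\]
So the Jacobian $(1+zE_\rho)(1+zE/\rho)^d$ is positive on $\mathcal D=\{\rho\le1,\ 0\le z\le z_*(\rho)\}$.

Implicit differentiation shows that $z_*$ decreases strictly from $1$ to $0$. Hence each horizontal slice of $\mathcal D$ is a ball. It is mapped radially and monotonically onto the corresponding slice of the half ball $\{|y|^2+z^2\le1,\ z\ge0\}$. Thus the map is an analytic diffeomorphism of $\mathcal D$ onto this half ball, up to the boundary. Define
\[
W(y,z)=a(\zeta)+b(\zeta)\cdot y+H(\zeta)z,\qquad\zeta=\zeta(y,z).
\]
Then $W\ge a-|b|>0$ and $W(y,0)=\omega(|y|)$. By \eqref{eq:env}, $DW=(b,H)$. Consequently
\begin{equation}\label{eq:clairaut}
W-(y,z)\cdot DW=a=|DW|,\qquad\operatorname{rank}D^2W\le d+1.
\end{equation}

Write points of $\Sp$ as $x=(y,y',z)\in\R^{d+1}\times\R^{n-d}\times\R$. Let $w(x)=W(y,z)$ and $g=w^{-2}g_0$. By \eqref{eq:A} and \eqref{eq:clairaut},
\[
A_g=W\,D^2W\big|_{T_x\Sp}+\frac12\big[(W-x\cdot DW)^2-|DW|^2\big]I=W\,D^2W\big|_{T_x\Sp}.
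\]
So $A_g$ has rank at most $d+1<k$, and $\sigma_k(A_g)=0$.

On $\Sn$ we have $\zeta=y$ and $H_g=W_z=H$. Apart from $n-d-1$ zeros, the eigenvalues of $A_g^\top$ are
\[
(1-\rho^2)\omega\omega_{\rho\rho}=\frac{H^2}2(\lambda-1)\quad\text{(once)},\qquad\frac{\omega\omega_\rho}\rho=\frac{H^2}2(\xi-1)\quad\text{($d$ times)}.
\]
Here we used $H^2\chi_\rho=\omega\omega_{\rho\rho}$, which follows from $\tanh\chi=\omega_\rho/(\omega-\rho\omega_\rho)$. By \eqref{eq:Blow} and \eqref{eq:defs},
\[
\mathcal B_k^g=b_{n,k}H^{2\kappa}\eta=b_{n,k}.
\]
Scaling $g$ gives any $c_0>0$, and $g$ is not flat because $\xi<1$. If $N=k$, then $\ind_k(g)$ is the number of negative eigenvalues of $A_g^\top$, which is at most $d+1=2$.
\end{proof}

\end{document}
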